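\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Redoing the Last Steps of Kruskal's Algorithm:\\
A Simple Dynamic Algorithm for the Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given a fixed weighted graph on $n$ vertices and have to maintain a cheap tree connecting a set of terminals, while terminals are added and removed. Łącki, Oćwieja, Pilipczuk, Sankowski and Zych proved that $\tilde{O}(\sqrt{n}\log D)$ amortized time per update suffices for a $(6+\eps)$-approximation in general graphs and a $(2+\eps)$-approximation in planar graphs, where $D$ is the ratio of the largest distance to the smallest.

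We give a short proof of this theorem. Our algorithm keeps the edges chosen by Kruskal's algorithm on a stack. After each update it pops some of them, following a fixed schedule, and reconnects the pieces through a few vertices of each. It uses only static distance labels and Euler tour trees, and the analysis takes about two pages. The resulting bounds are also better: $\tilde{O}(\sqrt{n})$ per update in general graphs, with no dependence on $D$, and $O(\log^3 n\log D)$ in planar graphs, for every fixed $\eps$.
\end{abstract}

\section{Introduction}

Think of a live broadcast carried over a fixed network. Viewers tune in and drop out, and at all times the current viewers should be joined by a cheap tree. Formally, we have a graph $G=(V,E)$ with positive edge weights and a set $S\subseteq V$ of terminals that changes by one vertex per update. We want to maintain an approximate minimum Steiner tree for $S$, and to do so much faster than by recomputing it.

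The problem goes back to Imase and Waxman~\cite{IW}, who counted the changes made to the tree. Łącki, Oćwieja, Pilipczuk, Sankowski and Zych~\cite{LOPSZ} obtained the first sublinear update time in general and planar graphs. Their proof has several layers. They analyze a local search that swaps edges and postpones the removal of high-degree vertices. To find the swaps they develop distance oracles for vertex colors that can be merged and split, and they keep one oracle per distance scale. The tree itself is maintained by the dynamic minimum spanning forest algorithm of~\cite{HLT}. A further reduction brings the dependence on $D$ down to a single logarithm.

In this paper we show that none of these layers is needed. It is enough to rerun the end of a static greedy algorithm from time to time.

\subsection{Our results}

Let $n=|V|$ and $m=|E|$, and let $D$ be the ratio of the largest to the smallest distance between distinct vertices of $G$.

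\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with positive edge weights and let $0<\eps\le 1$. Under any sequence of terminal additions and removals, starting from $S=\emptyset$, one can maintain
\begin{enumerate}
\item[(a)] a $(6+\eps)$-approximate Steiner tree in $O(\eps^{-2}\sqrt{n}\log^3 n)$ amortized time per update, after preprocessing in $O(m\sqrt{n}\log^2 n)$ expected time;
\item[(b)] if $G$ is planar, a $(2+\eps)$-approximate Steiner tree in $O(\eps^{-3}\log^3 n\log D)$ amortized time per update, after preprocessing in $O(\eps^{-1}n\log^2 n\log D)$ time.
\end{enumerate}
Randomness is used only in the preprocessing of (a). The approximation ratios and update times always hold.
\end{theorem}

A nonempty initial set $S$, as in the decremental scenario, is inserted vertex by vertex, which adds the cost of $|S|$ updates to the preprocessing. Thus Theorem~\ref{thm:main} gives all five rows of the table of main results in~\cite{LOPSZ}, including the preprocessing times; see Table~\ref{tab}. Both parts come from a single algorithm, which turns distance labels of stretch $\alpha$ into a dynamic $2\alpha(1+\eps)$-approximation (Theorem~\ref{thm:generic}).

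\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
{\bf Setting} & {\bf apx.} & {\bf update time in~\cite{LOPSZ}} & {\bf update time here}\\
\hline
general, fully dynamic & $6+\eps$ & $\tilde{O}(\sqrt{n}\log D)$ & $\tilde{O}(\sqrt{n})$\\ \hline
general, incremental & $6+\eps$ & $\tilde{O}(\sqrt{n})$ & $\tilde{O}(\sqrt{n})$\\ \hline
general, decremental & $6+\eps$ & $\tilde{O}(\sqrt{n})$ & $\tilde{O}(\sqrt{n})$\\ \hline
planar, fully dynamic & $2+\eps$ & $\tilde{O}(\sqrt{n}\log D)$ & $O(\log^3 n\log D)$\\ \hline
planar, incremental & $2+\eps$ & $\tilde{O}(\log^3 n\log D)$ & $O(\log^3 n\log D)$\\ \hline
\end{tabular}
\caption{Amortized update times. Both columns hide factors polynomial in $\eps^{-1}$.}\label{tab}
\end{table}

The specialized incremental and decremental algorithms of~\cite{LOPSZ} are better than ours in the hidden factors: they save a factor of about $\eps^{-1}$ and, in general graphs, one or two logarithms. That paper also contains results of independent interest on vertex-color oracles and online algorithms, which we neither use nor reprove.

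\subsection{Related results}

\paragraph{Dynamic Steiner tree.}
We know of no other proof of the theorem of~\cite{LOPSZ}; recent papers~\cite{CGJWX,GHMY} still quote its bound for terminal updates. Polylogarithmic update time is known in doubling metrics~\cite{CKMPS} and, with an implicitly represented tree, in Euclidean space of fixed dimension~\cite{CGJWX}. The number of changes to the tree, without regard to running time, is studied in~\cite{IW,MSVW,GGK,GK}. Keeping removed terminals as Steiner vertices, as we do, is an idea of~\cite{IW}.

\paragraph{Periodic rebuilding.}
Our schedule is the binary counter of Bentley and Saxe~\cite{BS}. Letting a solution of size $k$ age for about $\eps k$ updates is familiar from dynamic matching~\cite{GP}, and it has been applied layer by layer in dynamic clustering~\cite{BCLP}. Giliberti, Hajiaghayi, Mahdavi and Yang~\cite{GHMY} obtain a constant-factor Steiner tree under \emph{edge} updates by retaining a forest with few components and reconnecting one representative of each. Cutting a tour into pieces of equal length is classical~\cite{FHK}. Our contribution is to combine these ideas with Kruskal's algorithm so that only a factor $1+\eps$ is lost.

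\paragraph{Distance labels.}
Hub labels appear in~\cite{CHKZ}, and the bipartite emulators of~\cite[Section~7]{LOPSZ} are essentially the same objects. There, stretch $\alpha$ leads to a $4\alpha$-approximation. The labels we use are due to Thorup and Zwick~\cite{TZ} and, up to a simplification, Thorup~\cite{Thorup}. Replacing the connections through one hub by a star (Lemma~\ref{lem:star}) is an observation from~\cite[Section~5.4]{LOPSZ}. We prove all of these facts below.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the classical tools we need, and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:alg} presents the algorithm and bounds the weight of its tree. Section~\ref{sec:labels} constructs the labels. In Section~\ref{sec:time} we bound the running time and deduce Theorem~\ref{thm:main}. Section~\ref{sec:concl} lists open questions.

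\section{Preliminaries}\label{sec:prelim}

The graph $G$ is simple, undirected and connected, $n\ge2$, and $d(u,v)$ is the distance in $G$. We read $\log D$ as $\max\{1,\log_2 D\}$. As in~\cite{LOPSZ}, the maintained tree $T$ has its vertices in $V$, and each of its edges $xy$ stands for a walk in $G$ of length $w(xy)\ge d(x,y)$. The tree is \emph{$c$-approximate} if it contains $S$ and $w(T)\le c\cdot\OPT(S)$, where $\OPT(S)$ is the weight of a minimum Steiner tree.

Let $\Pi(S)$ be the minimum of $\sum_j d(v_j,v_{j+1})$ over all orderings $v_1,v_2,\ldots$ of $S$. Listing the terminals in the order in which a walk around an optimal tree first meets them shows that
\begin{equation}\label{eq:two}
\Pi(S)\le 2\,\OPT(S).
\end{equation}

\begin{definition}
A \emph{hub labeling} of \emph{stretch} $\alpha$ and \emph{size} $\Delta$ assigns to each $v\in V$ a set $L(v)\subseteq V$ of at most $\Delta$ \emph{hubs}, with a number $\ell(v,p)\ge d(v,p)$ for each $p\in L(v)$. We require that any two distinct vertices $u,v$ have a common hub $p$ with $\ell(u,p)+\ell(v,p)\le\alpha\, d(u,v)$.
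\end{definition}

\paragraph{Classical tools.}
Besides Dijkstra's algorithm we use three published results. The first is that a minimum spanning tree of a graph with $n'$ vertices and $m'$ edges can be found in $O(m'+n'\log n')$ time~\cite{FT}.

The second is the Euler tour tree. The Euler tour of a tree $C$ is a closed walk of length $2w(C)$ that traverses each edge twice. Storing it in a balanced search tree with subtree sums gives the following.

\begin{theorem}[\cite{HK,Tarjan}]\label{thm:et}
A weighted forest on $n$ vertices, some of them marked, can be stored in $O(n)$ space so that each of these operations takes $O(\log n)$ time: adding or deleting an edge; marking or unmarking a vertex; finding the component of a vertex, with its weight and its number of marked vertices; and finding the first vertex that the Euler tour of a component visits at or after a given distance from its start. The edges of a component can be listed in linear time.
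\end{theorem}

The third is needed only for planar graphs.

\begin{theorem}[\cite{LT}; {\cite[Lemma~2.3]{Thorup}}]\label{thm:sep}
Given a connected planar graph on $n'$ vertices and a rooted spanning tree, one can find in linear time three tree paths starting at the root, such that deleting their vertices leaves no component with more than $n'/2$ vertices.
\end{theorem}

\section{Overview of the algorithm}\label{sec:overview}

Kruskal's algorithm buys its cheap edges first and its expensive edges last. We keep the purchases on a stack and redo the top $k$ of them about once every $\eps k$ updates, for all powers of two $k$ simultaneously. Two things have to be justified.

First, an old edge must remain affordable although the terminals have changed. The minimum spanning tree of the terminals is a poor yardstick for this, since removing one vertex can shatter it. The shortest \emph{path} through the terminals also costs at most $2\,\OPT$, and removing a vertex from a path creates at most one new piece. The edge at depth $i$ of the stack is only $O(\eps i)$ updates old, so we can charge it to roughly the $(1-\eps)i$-th longest edge of the current path.

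Second, redoing $k$ steps must take time roughly proportional to $k$, although the components to be joined may be huge. We therefore look only at $O(\eps^{-1}k\log n)$ vertices, spaced evenly along their Euler tours. This lengthens the edge at depth $i$ by an $O(\eps/(i\log n))$ fraction of the weight of the whole stack. Summed over $i$, these errors form a harmonic series and amount to an $O(\eps)$ fraction.

\section{Maintaining the tree}\label{sec:alg}

In this section we fix a hub labeling of stretch $\alpha$ and size $\Delta$.

\subsection{Candidate edges}

For $X\subseteq V$ we define a multigraph $H(X)$ on $X$. For each hub $p$ occurring in a label of $X$, let $z_p$ minimize $\ell(z,p)$ among the $z\in X$ with $p\in L(z)$. Join $z_p$ to every other $x\in X$ with $p\in L(x)$ by an edge of weight $\ell(z_p,p)+\ell(x,p)$, which is at least $d(z_p,x)$. The graph has at most $\Delta|X|$ edges. It is built in $O(\Delta|X|)$ time by two passes over the labels, using an array indexed by hubs.

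\begin{lemma}\label{lem:star}
Let $X$ be partitioned into classes, and let $x,y\in X$ lie in different classes. Then some edge of $H(X)$ of weight at most $\alpha\, d(x,y)$ joins two different classes.
\end{lemma}
\begin{proof}
Take a common hub $p$ with $\ell(x,p)+\ell(y,p)\le\alpha\, d(x,y)$. One of $x,y$, say $x$, is not in the class of $z_p$. The edge $z_px$ has weight $\ell(z_p,p)+\ell(x,p)\le\ell(y,p)+\ell(x,p)$.
\end{proof}

\subsection{The algorithm}

Given $0<\eps\le1$, set
\[
\gamma=\eps/4,\qquad b=\lceil 4/\gamma\rceil,\qquad \sigma=\lceil 8\alpha(1+\ln 2n)/\gamma\rceil .
\]
We maintain a forest $F$ on $V$, initially without edges. A component of $F$ is \emph{live} if it contains a terminal. Whenever we add an edge to $F$, we push a \emph{record} of this edge and its weight onto a stack. Let $W$ denote the total weight of the records on the stack.

For $t=1,2,\ldots$ let $k_t$ be $b$ times the largest power of two dividing $t$. The $t$-th update is handled as follows.
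\begin{enumerate}
\item Add or remove the terminal. Pop $k_t$ records, or all of them if there are fewer, and delete their edges from $F$ if they are still there.
\item Delete from $F$ the edges of all components that are not live. Their records stay on the stack.
\item Let $\rho=W/(\sigma k_t)$. In each live component choose \emph{samples}, so that every vertex of the component is within distance $\rho$ of one of its samples. Let $X$ be the set of all samples.
\item While there are at least two live components, add to $F$ a lightest edge of $H(X)$ that joins two different components, and push its record.
\end{enumerate}
Any choice of samples will do in this section; a small one is found in Section~\ref{sec:time}.

Every live component contains a sample, so by Lemma~\ref{lem:star} the edge required in Step~4 exists. After each update, therefore, $F$ consists of isolated vertices and one tree $T$ that contains $S$ (empty if $S=\emptyset$). This tree is our output. Each of its edges has a record on the stack, so $w(T)\le W$.

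\subsection{The approximation ratio}

Fix a moment between two updates, and let $S$ and $W$ refer to this moment. Let $P$ be a path on $S$ of length $\Pi(S)$, and let $\pi_1\ge\pi_2\ge\cdots$ be the lengths of its edges, followed by zeros. The first lemma says that $P$ is also a good yardstick for recent terminal sets.

\begin{lemma}\label{lem:path}
Let $r\ge1$ and $s\ge0$ be integers. Suppose that $|S'\mathbin{\triangle}S|\le s$ and that $S'$ is partitioned into more than $r+s$ nonempty classes. Then two vertices of different classes are at distance at most $\pi_r$.
\end{lemma}
\begin{proof}
Delete the $r-1$ longest edges of $P$, or all edges if there are fewer. This leaves at most $r$ paths. Now delete the vertices of $S\setminus S'$ and add the vertices of $S'\setminus S$ as one-vertex paths. Each of these changes increases the number of paths by at most one. We obtain at most $r+s$ paths whose vertex sets partition $S'$, so one of them meets two classes. It has an edge between different classes, and this edge has length at most $\pi_r$.
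\end{proof}

The \emph{depth} of a record is its position in the stack, the top having depth $1$. The second lemma says that records near the top are young.

\begin{lemma}\label{lem:age}
Consider a record that now has depth $i$. Suppose that it was pushed by update $t$, had depth $i_0$ at the end of that update, and has survived $s\ge0$ further updates. Then
\[
i_0-s\ge(1-\gamma)\,i,\qquad i\le 4k_t,\qquad i\le 2n .
\]
\end{lemma}
\begin{proof}
An update that pops $j$ records cuts $T$ into at most $j+1$ pieces and creates at most one terminal. It thus has at most $j+2$ live components, and pushes at most $j+1$ records. Consequently $i_0\le k_t+1\le 2k_t$, and each later update increases the depth of our record by at most one. So its depth between updates has never exceeded $M=i_0+s$.

If $s\ge1$, one of the numbers $t+1,\ldots,t+s$ is divisible by a power of two greater than $s/2$. That update popped more than $bs/2$ records without reaching ours. Hence $bs/2\le M$, which also holds for $s=0$. It follows that $2s\le\gamma M$ and
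\[
i_0-s=M-2s\ge(1-\gamma)M\ge(1-\gamma)\,i .
\]
In particular $i\le 2i_0$. The other two claims follow from $i_0\le 2k_t$ and $i_0\le n-1$.
\end{proof}

\begin{lemma}\label{lem:apx}
After every update, $w(T)\le W\le(1+\eps)\,\alpha\,\Pi(S)$.
\end{lemma}
\begin{proof}
Consider the record at depth $i$, with edge $e$, and let $t,i_0,s$ be as in Lemma~\ref{lem:age}. Let $S'$ be the terminal set after update $t$, and let $\rho$ be the radius used in that update. The records counted in the definition of $\rho$ lie below that of $e$, so they are still on the stack. Therefore
\[
\rho\le \frac{W}{\sigma k_t}\le\frac{4W}{\sigma i}.
\]

Put $r=i_0-s$. By Lemma~\ref{lem:age}, $r\ge\lceil(1-\gamma)i\rceil\ge1$. Update $t$ added $e$ and then $i_0-1$ more edges, and ended with one live component. So just before $e$ was added, the components of $F$ partitioned $S'$ into $i_0+1>r+s$ classes. By Lemma~\ref{lem:path}, two vertices of $S'$ in different components were at distance at most $\pi_r$. Moving each to a nearby sample of its component, we get two samples in different components at distance at most $\pi_r+2\rho$. Lemma~\ref{lem:star} and the greedy choice of $e$ now give
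\[
w(e)\le\alpha(\pi_r+2\rho)\le\alpha\,\pi_{\lceil(1-\gamma)i\rceil}+\frac{8\alpha W}{\sigma i}.
\]

We sum this over all records, whose depths are at most $2n$. Since $\pi$ is nonincreasing,
\[
\sum_{i\ge1}\pi_{\lceil(1-\gamma)i\rceil}\le\int_0^\infty\pi_{\lceil(1-\gamma)x\rceil}\,dx=\frac{\Pi(S)}{1-\gamma}.
\]
Moreover $\sum_{i\le 2n}1/i\le1+\ln 2n$. By the choice of $\sigma$ we obtain
\[
W\le\frac{\alpha\,\Pi(S)}{1-\gamma}+\gamma W .
\]
The lemma follows, because $(1-\gamma)^{-2}\le(1-\eps/2)^{-1}\le1+\eps$.
\end{proof}

\section{Constructing hub labelings}\label{sec:labels}

Both constructions in this section are static and known. We include proofs so that the paper is self-contained.

\subsection{General graphs}

\begin{lemma}[\cite{TZ}]\label{lem:general}
A hub labeling of stretch $3$ and size $O(\sqrt{n}\log n)$ can be computed in $O(m\sqrt{n}\log^2 n)$ expected time.
\end{lemma}
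\begin{proof}
Put each vertex into a set $A$ independently with probability $1/\sqrt{n}$. Let
\[
B(v)=\{u: d(v,u)<d(v,A)\},\qquad L(v)=A\cup B(v),\qquad \ell(v,p)=d(v,p).
\]
Every vertex is its own hub. If $u\in B(v)$, then the common hub $u$ gives the exact distance between $u$ and $v$. Otherwise the vertex $p\in A$ nearest to $v$ has $d(v,p)\le d(u,v)$, and hence $d(u,p)\le2d(u,v)$. So the stretch is $3$.

Let $\kappa=\lceil\sqrt{n}\ln 4n\rceil$. If $|B(v)|\ge\kappa$, then $A$ misses the $\kappa$ vertices nearest to $v$, which has probability at most $1/(4n)$. By Markov's inequality, $|A|>4\sqrt{n}$ has probability at most $1/4$. So with probability at least $1/2$, all labels have size at most $\Delta=4\sqrt{n}+\kappa$.

To compute the labels, find $d(\cdot,A)$ by one run of Dijkstra's algorithm, and also run it from each vertex of $A$. From each $u\notin A$ run it with the restriction that a vertex $v$ is queued only at a tentative distance less than $d(v,A)$. This finds exactly the vertices $v$ with $u\in B(v)$, with their distances. Indeed, if $u\in B(v)$ and $v'$ lies on a shortest $u$--$v$ path, then
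\[
d(v',u)=d(v,u)-d(v,v')<d(v,A)-d(v,v')\le d(v',A).
\]
The edges at $v$ are scanned once per hub of $v$. We start over with a new $A$ as soon as some label exceeds $\Delta$. Each attempt takes $O(\Delta m\log n)$ time, and we expect at most two attempts.
\end{proof}

\subsection{Planar graphs}

\begin{lemma}[after \cite{Thorup}]\label{lem:planar}
Let $G$ be planar and $0<\delta\le1$. A hub labeling of stretch $1+4\delta$ and size $O(\delta^{-1}\log n\log D)$ can be computed in $O(\delta^{-1}n\log^2 n\log D)$ time.
\end{lemma}
\begin{proof}
Scale the weights so that the smallest is $1$. Then $D$ is the diameter, and one run of Dijkstra's algorithm gives a number $D'\in[D,2D]$. Below, $R$ ranges over the powers of two with $1\le R<2D'$.

We process connected subgraphs $G'$ recursively, starting with $G$. Apply Theorem~\ref{thm:sep} to a shortest path tree of $G'$ to get three shortest paths of $G'$. For each such path $Q$ and each $R$, walk along $Q$ and choose \emph{portals}: the first vertex, and then each vertex that is more than $\delta R$ past the previous portal. From each portal $p$ run Dijkstra's algorithm in $G'$ up to radius $2R$. Add $p$ to $L(v)$ for every vertex $v$ reached, with $\ell(v,p)=d_{G'}(v,p)$. Then delete the three paths and recurse on the remaining components. A vertex is a portal only in the call that deletes it, so $\ell$ is well defined.

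Fix $Q$ and $R$. The portals that reach a given $v$ are pairwise within distance $4R$ in $G'$, and hence along $Q$. So there are at most $4/\delta+1$ of them. Each vertex takes part in $O(\log n)$ calls, which gives the size bound. The same count bounds how often the edges at $v$ are scanned, and $m=O(n)$, which gives the time bound.

For distinct $u,v$, choose $R$ with $d(u,v)\le R<2d(u,v)$, and fix a shortest $u$--$v$ path in $G$. This path stays inside one subgraph $G'$ until one of the paths $Q$ of that subgraph meets it, say at $z$. Some portal $p$ chosen for $Q$ and $R$ has $d_{G'}(z,p)\le\delta R$. Then both $u$ and $v$ are within $R+\delta R\le 2R$ of $p$ in $G'$, and
\[
\ell(u,p)+\ell(v,p)\le d(u,v)+2\delta R\le(1+4\delta)\,d(u,v). \qedhere
\]
\end{proof}

In both constructions $\ell(v,p)$ is the length of a path found by Dijkstra's algorithm. If we keep the parent pointers, the walk behind any edge of $T$ can be listed in time proportional to its number of edges.

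\section{Efficient dynamic algorithms}\label{sec:time}

\begin{theorem}\label{thm:generic}
Suppose we are given a hub labeling of stretch $\alpha$ and size $\Delta$, and let $0<\eps\le1$. There is a deterministic algorithm that maintains a $2\alpha(1+\eps)$-approximate Steiner tree under terminal additions and removals in
\[
O\bigl(\alpha\,\eps^{-2}(\Delta+\log n)\log^2 n\bigr)
\]
amortized time per update. It uses $O(n\Delta)$ space and is initialized in $O(n)$ time.
\end{theorem}
\begin{proof}
We run the algorithm of Section~\ref{sec:alg}. The approximation ratio follows from Lemma~\ref{lem:apx} and~\eqref{eq:two}. We store $F$ as in Theorem~\ref{thm:et}, with the terminals marked.

Consider update $t$ and let $k=\min\{k_t,2n\}$. By Lemma~\ref{lem:age} the stack has at most $2n$ records, so Step~1 pops at most $k$ of them and takes $O(k\log n)$ time. Afterwards, every component that has an edge or a terminal contains the updated vertex, an endpoint of a deleted edge, or one fixed vertex of the old tree. So we can list these components, and see which are live, in $O(k\log n)$ time. At most $k+2$ are live. Each edge deleted in Step~2 costs $O(\log n)$ time, which we charge to its insertion.

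If the stack is empty in Step~3, each live component is a single terminal and is its own sample. Otherwise $k=k_t$ and $\rho>0$. For each live component $C$ and each integer $j$ with $0\le j\rho\le2w(C)$, we take as a sample the first vertex that the Euler tour of $C$ visits at or after distance $j\rho$. A vertex visited at distance $y$ is then within $\rho$ of sample number $\lfloor y/\rho\rfloor$. Since $w(F)\le W$, the number of samples taken is at most
\[
k+2+2W/\rho=O(\sigma k),
\]
and each costs $O(\log n)$ time.

For Step~4 we build $H(X)$, contract the samples of each component to one vertex, and compute a minimum spanning tree. Adding its edges in nondecreasing order of weight is a run of Kruskal's algorithm, and thus a valid execution of Step~4. This takes $O(\Delta|X|+k\log n)$ time.

Altogether, update $t$ costs $O(\sigma k(\Delta+\log n))$. To amortize, let $h=\lceil\log_2 2n\rceil$. Then $\min\{k_t,2n\}$ is at most $b$ times the sum of those $2^j$ with $0\le j\le h$ that divide $t$. At most $N/2^j$ of the numbers $1,\ldots,N$ are divisible by $2^j$, so
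\[
\sum_{t=1}^{N}\min\{k_t,2n\}\le b\,(h+1)\,N .
\]
The time bound follows from $b=O(\eps^{-1})$ and $\sigma=O(\alpha\eps^{-1}\log n)$. The space is dominated by the labels and by $H(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), apply Theorem~\ref{thm:generic} with accuracy $\eps/6$ to the labeling of Lemma~\ref{lem:general}. The ratio is $6(1+\eps/6)=6+\eps$. For (b), apply it with accuracy $\eps/8$ to the labeling of Lemma~\ref{lem:planar} with $\delta=\eps/32$. The ratio is $2(1+\eps/8)^2\le2+\eps$. Substituting the two values of $\Delta$ gives the update times.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have reduced the dynamic Steiner tree problem to static hub labeling, at the cost of a factor $1+\eps$ in the approximation and a polylogarithmic factor in the time. The tree is maintained explicitly and changes by $O(\eps^{-1}\log n)$ edges per update, amortized. Since Lemma~\ref{lem:apx} compares it with a path, its Euler tour approximates the shortest tour of the terminals within the same ratio.

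Other labelings can be used as well. For every fixed $h$, Thorup and Zwick~\cite{TZ} give stretch $2h-1$ with size $\tilde{O}(n^{1/h})$, which yields a $(4h-2+\eps)$-approximation in $\tilde{O}(n^{1/h})$ time per update. The planar emulator of~\cite[Section~7]{LOPSZ} is a labeling of stretch $1+\eps$ and size $O(\eps^{-1}\log^2 n)$. With it, the update time in Theorem~\ref{thm:main}(b) becomes $O(\eps^{-3}\log^4 n)$, independent of $D$. We end with three questions.
\begin{enumerate}
\item Can the same update times be achieved in the worst case?
\item Can the ratio $2$ be beaten in planar graphs with polylogarithmic update time? Our comparison with a path cannot do this.
\item Does redoing the last steps of a greedy or primal-dual algorithm also give a fast dynamic algorithm for the Steiner forest problem?
\end{enumerate}

\end{document}
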